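\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand\Op{\operatorname{Op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of non-QUE]{A short proof that almost every partially rectangular billiard is not quantum unique ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum unique ergodicity, partially rectangular domains, stadium billiard, eigenvalue variation}
\subjclass[2020]{35P20, 58J50}

\begin{abstract}
Hassell, in part with Hillairet, proved that the Laplacian on a partially rectangular domain fails to be quantum unique ergodic for almost every length of the rectangle. We give a short proof of this theorem in its full generality. Instead of counting the eigenvalues near a bouncing ball quasi-eigenvalue, we add up their speeds. The result is a single inequality which some quantum limit must satisfy, and which Liouville measure violates.
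\end{abstract}

\maketitle

\section{Introduction}
Let $X_t = R_t \cup W$ be a family of partially rectangular domains. Thus $X_t$ is a compact Riemannian surface, closed or with piecewise smooth boundary, made by attaching a fixed piece $W$ to the two vertical sides of the flat rectangle
$$
R_t = [-t\pi/2, t\pi/2]_x \times [-\pi/2, \pi/2]_y .
$$
The horizontal sides of $R_t$ either lie in $\partial X_t$ or are glued to each other. The best known cases are the Bunimovich stadium, where $W$ is a pair of half-discs, and the Sinai billiard.

Let $\Delta_t$ be the positive Laplacian on $X_t$, with the Dirichlet condition or the Robin condition $\partial_N u = bu$. Here $N$ is the outer unit normal and $b \in \RR$ is constant, so $b=0$ is the Neumann condition. The quadratic form of $\Delta_t$ is
$$
q_t(w) = \int_{X_t} |\nabla w|^2 - b \int_{\partial X_t} w^2,
$$
on $H^1_0(X_t)$ or $H^1(X_t)$ respectively. For large $c$, $q_t(w) + c\|w\|^2$ is comparable to $\|w\|_{H^1}^2$. The spectrum is a sequence $E_1(t) \leq E_2(t) \leq \cdots$ which obeys Weyl's bound
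\begin{equation}\label{weyl}
\# \{ j : E_j(t) \leq E \} = O(E), \qquad E \to \infty.
\end{equation}
These standard properties hold, for instance, whenever the boundary is Lipschitz, and they are all we need to know about $W$. By an \emph{eigenbasis} we mean a real orthonormal basis $(u_j)$ with $\Delta_t u_j = E_j(t) u_j$.

We recall the basic facts on semiclassical measures \cite[Chapters 4, 5 and 14]{Zw}. For real $a \in C_c^\infty(T^*X_t^\circ)$, let $\Op_h(a)$ be a self-adjoint quantization with kernel compactly supported in the interior. Its norm is at most $\sup|a| + o(1)$. Given unit vectors $w_k \in L^2(X_t)$ and scales $h_k \to 0$, there is a positive measure $\mu$ on $T^*X_t^\circ$, of mass at most one, such that along a subsequence and for all $a$,
\begin{equation}\label{scm}
\langle \Op_{h_k}(a) w_k, w_k \rangle \to \int a \, d\mu, \qquad
\| \Op_{h_k}(a) w_k \|^2 \to \int a^2 \, d\mu .
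\end{equation}
When the $w_k$ form a subsequence $u_{j_k}$ of an eigenbasis and $h_k = E_{j_k}^{-1/2}$, one calls $\mu$ a \emph{quantum limit}. It is then carried by the unit cosphere bundle, and its projection to $X_t^\circ$ is the weak limit there of the densities $u_{j_k}^2$. \emph{Quantum unique ergodicity} (QUE) means that normalized Liouville measure is the only quantum limit.

If the billiard flow is ergodic, then a density one subsequence of any eigenbasis converges to Liouville measure \cite{GL}, \cite{ZZ}. Hassell showed that, for the stadium, exceptional subsequences nevertheless exist for almost every $t$. In an appendix with Hillairet he extended this to all the domains and boundary conditions above.

\begin{theorem}[{\cite[Theorem 1]{Ha}}]\label{ae}
The set of $t \in [1,2]$ for which $\Delta_t$ is QUE has Lebesgue measure zero.
\end{theorem}

The starting point of \cite{Ha} is an argument of O'Connor--Heller \cite{OH} and Zelditch \cite{Ze}: QUE fails if infinitely many windows of a suitable fixed width, centred at the energies of the bouncing ball quasimodes, contain a bounded number of eigenvalues. Hassell bounds this number by averaging in $t$, which requires a lower bound on the speed of the eigenvalues. He therefore divides the parameters into two classes, according to whether such a bound holds, and treats them separately. Where it holds, he makes it uniform by twice discarding a small set, integrates it over the components of an auxiliary open set, and finishes with Chebyshev's inequality and a counting argument. Later work keeps this scheme. Mangoubi and Weller Weiser \cite{MW} clarify the analysis of boundary measures that it uses for the stadium, Li and Liu \cite{LL} derive scarring in physical space in each of the two classes, and Li and Zworski \cite{LZ} count fast eigenvalues in shrinking windows to obtain bouncing ball modes in stretched stadia.

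The proof given here keeps the quasimodes and Hassell's idea of averaging in $t$, but it never bounds the number of eigenvalues in a window. We average the \emph{sum of their speeds}, and compare this sum term by term with the eigenfunction expansion of the quasimode. No positive lower bound on the speeds is needed, so the division into cases disappears, along with all the steps that made the bound uniform. We also dispense with analytic perturbation theory. The whole proof is contained in Sections~\ref{var} and~\ref{proof}. In the appendix we recover the two refinements of Theorem~\ref{ae} found in \cite{Ha}, without using boundary measures.

\section{A variational inequality}\label{var}
Fix a real function $\chi \in C_c^\infty((-\pi/2, \pi/2))$ with $\int \chi^2 = 1$, and put
$$
C = \pi \max |\chi'|^2, \qquad K = \| \chi'' \|_{L^2(\RR)}.
$$
We regard $\chi(x)$ as a function on $X_t$ that vanishes on $W$.

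\begin{lemma}\label{speed}
Each $E_j$ is Lipschitz on $[1,2]$. Hence the set $T$ of $t \in (1,2)$ at which all the $E_j$ are differentiable has full measure. For $t \in T$, every eigenbasis of $\Delta_t$ satisfies
\begin{equation}\label{Edot}
\| \chi \partial_x u_j \|^2 \leq C - \dot E_j(t) \qquad \text{for all } j.
\end{equation}
\end{lemma}

\begin{proof}
We stretch the rectangle as in \cite{Ha}. Fix $t$, and for small $|s|$ let $J = 1 + \pi s \chi^2$. The substitution $d\tilde x = J \, dx$ lengthens $R_t$ by $\pi s$, and so identifies $X_t$ with $X_{t+s}$. Under this identification, $w \mapsto J^{-1/2} w$ is unitary from $L^2(X_t)$ to $L^2(X_{t+s})$, and it preserves both the form domain and the boundary integral. So the $E_j(t+s)$ are the eigenvalues, in the fixed space $L^2(X_t)$, of the form
$$
p_s(w) = q_t(w) + \int_{R_t} \Big( J^{-2} \big( \partial_x w - \pi s J^{-1} \chi \chi' w \big)^2 - (\partial_x w)^2 \Big) \, dx \, dy .
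$$
Since $p_s(w) - p_{s'}(w) = O(|s-s'|) \|w\|_{H^1}^2$, the ratio of $p_s(w) + c\|w\|^2$ to $p_{s'}(w) + c\|w\|^2$ is $1 + O(|s-s'|)$ for small $s, s'$, uniformly in $w$. By the min-max principle, $E_j$ is Lipschitz near $t$.

Now let $t \in T$. We use Ky Fan's principle \cite{Fan} to find the derivative (compare \cite{Br} for matrices). By min-max, the $j$th eigenvalue of the restriction of $p_s$ to the span of $u_1, \dots, u_k$ is at least $E_j(t+s)$. Taking the trace gives
$$
\sum_{j \leq k} E_j(t+s) \leq \sum_{j \leq k} p_s(u_j).
$$
Equality holds at $s=0$, so the two sides have the same derivative there. As this is true for every $k$, it is true term by term. Therefore
\begin{align*}
\dot E_j(t) = \frac{d}{ds}\Big|_{s=0} p_s(u_j)
&= -2\pi \| \chi \partial_x u_j \|^2 - 2\pi \langle \chi \partial_x u_j, \chi' u_j \rangle \\
&\leq -\pi \| \chi \partial_x u_j \|^2 + \pi \| \chi' u_j \|^2,
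\end{align*}
which implies \eqref{Edot}.
\end{proof}

Write $(\xi, \eta)$ for the variables dual to $(x,y)$, and let $BB$ be the bouncing ball set, consisting of the covectors over $R_t$ with $(\xi,\eta) = (0, \pm 1)$. We shall deduce from Lemma~\ref{speed} the following statement.

\begin{theorem}\label{ineq}
There is an integrable function $M \geq 1$ on $[1,2]$ such that, for almost every $t$, every eigenbasis of $\Delta_t$ has a quantum limit $\mu$ with
\begin{equation}\label{main}
\int \chi(x)^2 \xi^2 \, d\mu \leq M(t) \, \mu(BB).
\end{equation}
\end{theorem}

For Liouville measure the left side of \eqref{main} is positive and the right side is zero. So Theorem~\ref{ineq} implies Theorem~\ref{ae}, whichever eigenbases are chosen.

\section{The main idea}
Consider a window of fixed width around the energy $\lambda$ of a bouncing ball quasimode $v$. As $t$ runs from $1$ to $2$, only $O(\lambda)$ eigenvalues visit the window, and each travels a bounded distance inside it. So at a typical $t$ the speeds of the eigenvalues in the window, divided by $\lambda$, have a bounded sum. This is true however many of them there are. On the other hand, the squared overlaps $\langle u_j, v \rangle^2$ in the same window have a sum bounded from below. Hence for some $j$ the relative speed is at most a constant times the squared overlap. In the limit, the relative speed dominates the left side of \eqref{main}, and the squared overlap is dominated by $\mu(BB)$.

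\section{Proof of Theorem~\ref{ineq}}\label{proof}
Let $e_n(y)$ be real normalized eigenfunctions of $-\partial_y^2$ on $[-\pi/2, \pi/2]$, with eigenvalues $1 \leq \lambda_n \to \infty$. We impose the boundary condition of $\Delta_t$, or the periodic one if the horizontal sides are glued. The bouncing ball quasimodes $v_n = \chi(x) e_n(y)$ lie in the domain of $\Delta_t$, and
$$
\| v_n \| = 1, \qquad \| (\Delta_t - \lambda_n) v_n \| = K.
$$
As our window we take the function $g(r) = \max(K^2 + 1 - r^2, 0)$. By Parseval's identity, every eigenbasis satisfies
\begin{equation}\label{lower}
\sum_j g(E_j(t) - \lambda_n) \langle u_j, v_n \rangle^2 \geq (K^2+1) \| v_n \|^2 - \| (\Delta_t - \lambda_n) v_n \|^2 = 1.
\end{equation}

We compare this sum with
$$
F_n(t) = \sum_j g(E_j(t) - \lambda_n) \, \frac{C - \dot E_j(t)}{\lambda_n}, \qquad t \in T,
$$
which is measurable, and nonnegative by \eqref{Edot}. The chain rule, applied to a primitive of $g$, gives\footnote{This device is familiar from Wegner's estimate \cite{We}. It is used for billiards in \cite[\S 6.1]{LZ}.}
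$$
\int_1^2 g(E_j(t) - \lambda_n) \big( C - \dot E_j(t) \big) \, dt \leq C \max g + \int_\RR g .
$$
If the integrand is nonzero at some $t$, then $\dot E_j \leq C$ yields $E_j(2) \leq E_j(t) + C \leq \lambda_n + K + 1 + C$. By \eqref{weyl} for $X_2$, this happens for only $O(\lambda_n)$ indices $j$. Hence $\int_1^2 F_n \, dt$ is bounded independently of $n$, and by Fatou's lemma the function
$$
M(t) = 1 + \liminf_{n \to \infty} F_n(t)
$$
is integrable.

Fix $t \in T$ with $M = M(t) < \infty$, and fix an eigenbasis. For infinitely many $n$ we have $F_n(t) < M$, and then \eqref{lower} gives
$$
\sum_j g(E_j - \lambda_n) \Big( \frac{C - \dot E_j}{\lambda_n} - M \langle u_j, v_n \rangle^2 \Big) < 0.
$$
Some term must be negative. Its index $j = j(n)$ satisfies $|E_j - \lambda_n| \leq K+1$ and, by \eqref{Edot},
\begin{equation}\label{key}
\frac{\| \chi \partial_x u_j \|^2}{\lambda_n} \leq \frac{C - \dot E_j}{\lambda_n} \leq M \langle u_j, v_n \rangle^2 .
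\end{equation}

It remains to let $n \to \infty$ in \eqref{key}. Write $u = u_{j(n)}$ and $h = E_{j(n)}^{-1/2}$, so that $h^2 \lambda_n \to 1$, and pass to a subsequence along which $u$ has a quantum limit $\mu$. Let $A = \Op_h(a)$, where $a \in C_c^\infty(T^*X_t^\circ)$ and $0 \leq a \leq 1$. By the symbol calculus, $\| A \chi h \partial_x u \|^2 \to \int a^2 \chi^2 \xi^2 \, d\mu$. Since $\|A\| \leq 1 + o(1)$, letting $a$ increase to $1$ gives
\begin{equation}\label{left}
\int \chi^2 \xi^2 \, d\mu \leq \liminf \| \chi h \partial_x u \|^2 .
\end{equation}

For the right side of \eqref{key} we argue as in \cite{Ze} and \cite[\S 1]{Ha}. We have $e_n = c_n \cos(\lambda_n^{1/2} y + \theta_n)$ with $c_n^2 \to 2/\pi$. So at the scale $h$, the $v_n$ have the semiclassical measure
$$
\nu = \frac{1}{2\pi} \chi(x)^2 \, dx \, dy \otimes \big( \delta_{(0,1)} + \delta_{(0,-1)} \big),
$$
which is a probability measure on $BB$. From $|\langle u, v_n \rangle| \leq \| A u \| + \| (1-A) v_n \|$ and \eqref{scm} we obtain
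$$
\limsup |\langle u, v_n \rangle| \leq \Big( \int a^2 \, d\mu \Big)^{1/2} + \Big( \int (1-a)^2 \, d\nu \Big)^{1/2}.
$$
Let $a$ tend pointwise to the indicator function of the closed subset $BB \cap T^*X_t^\circ$ of $T^*X_t^\circ$. By dominated convergence,
\begin{equation}\label{right}
\limsup \, \langle u, v_n \rangle^2 \leq \mu(BB).
\end{equation}
Together, \eqref{key}, \eqref{left} and \eqref{right} give \eqref{main}. This proves Theorem~\ref{ineq}, and with it Theorem~\ref{ae}. \qed

\section*{Appendix. Mass on the bouncing ball trajectories}
Here we recover Theorems 4 and 5 of \cite{Ha}, which locate the exceptional quantum limit more precisely. Let $TT$ be the union of the billiard trajectories that never enter the rectangle. Let $ET$ be the union of those that meet the boundary tangentially, or at a non-smooth point, or infinitely often in finite time.

\begin{theorem}\label{mass}
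Given $\epsilon > 0$, there are $m > 0$ and a set $B_\epsilon \subset [1,2]$ of measure at least $1 - \epsilon$ such that the following hold for all $t \in B_\epsilon$.
\begin{itemize}
\item[(i)] Some quantum limit $\mu$ of $\Delta_t$ either satisfies $\mu(BB) \geq m$ or is carried by $BB \cup TT \cup ET$.
\item[(ii)] If $X_t$ is the stadium with the Dirichlet condition, then some quantum limit satisfies $\mu(BB) \geq m$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\kappa(t) = \liminf_{j} (C - \dot E_j(t))/E_j(t)$ is measurable and nonnegative on $T$. By \eqref{key} and \eqref{right}, the quantum limit found in Section~\ref{proof} satisfies $\mu(BB) \geq \kappa(t)/M(t)$. Choose $m \in (0,1]$ so small that $\{ 0 < \kappa/M < m \}$ has measure at most $\epsilon$, and let $B_\epsilon$ be the complement of this set in $T \cap \{ M < \infty \}$. Only the case $\kappa(t) = 0$ is left. In that case \eqref{Edot} provides a sequence of eigenfunctions $u$, with eigenvalues $h^{-2} \to \infty$ and a quantum limit $\mu$, such that
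\begin{equation}\label{slow}
\| \chi h \partial_x u \| \to 0.
\end{equation}

For (i) we conclude as in the appendix of \cite{Ha}, using the standard theorem on transversal reflection (see \cite{Ch}, \cite{ZZ}). It states that if two interior covectors are joined by a billiard trajectory with finitely many reflections, all transversal and at smooth boundary points, then both or neither lie in the support of a given quantum limit. By \eqref{left} and \eqref{slow}, $\mu$ vanishes on the open set $\{ \chi(x) \xi \neq 0 \}$. A trajectory outside $BB \cup TT \cup ET$ crosses the rectangle from end to end, so it meets this set, and hence it avoids the support of $\mu$.

For (ii) we show that $\mu(BB) = 1$ by integration by parts, in the spirit of \cite{BHW}. The stadium is convex, so $u \in H^2$. For $f \in C^\infty(\RR^2)$, testing the eigenvalue equation against $fu$ gives
\begin{equation}\label{equi}
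\int_{X_t} f \big( |h \nabla u|^2 - u^2 \big) = O(h).
\end{equation}
Let $Z$ be a smooth vector field on $\RR^2$. The divergence theorem, applied to $2 (Z \cdot h\nabla u) \, h \nabla u + (u^2 - |h\nabla u|^2) Z$ and combined with \eqref{equi}, yields Rellich's identity
\begin{equation}\label{rellich}
\int_{\partial X_t} (Z \cdot N) (h \partial_N u)^2 = 2 \int_{X_t} (DZ \, h\nabla u) \cdot h \nabla u + O(h).
\end{equation}
Write $N = (N_x, N_y)$. The field $Z = \big( -\frac12 + \int_{-\infty}^x \chi^2 \big) \partial_x$ has $Z \cdot N = |N_x|/2$, so \eqref{slow} implies that $\int_{\partial X_t} |N_x| (h \partial_N u)^2 \to 0$. Consequently the right side of \eqref{rellich} tends to zero for every $Z$ with $Z \cdot N = O(|N_x|)$.

One such field is $x \partial_x$, which gives $\| h \partial_x u \| \to 0$. Thus $\xi = 0$ on the support of $\mu$. Another is $\beta(x,y) \partial_y$, for any smooth $\beta$ vanishing on the lines $y = \pm \pi/2$, because on the boundary $\frac\pi2 - |y| = \frac\pi2 (1 - |N_y|) \leq \frac\pi2 |N_x|$. Using $\| h \partial_x u \| \to 0$ and \eqref{equi}, we get
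$$
\int_{X_t} (\partial_y \beta) \, u^2 \to 0 .
$$
Here $\partial_y \beta$ can be any smooth function with mean zero on each vertical segment of the strip $|y| \leq \pi/2$. So any weak limit $\rho$ of the probability measures $u^2 \, dx \, dy$ is the product of a probability measure in $x$ with the uniform measure in $y \in [-\pi/2, \pi/2]$. Since $\rho$ is supported in the stadium, it must be carried by $R_t \cap \{ |y| < \pi/2 \}$, which lies in $X_t^\circ$. Hence $\mu$ has mass one over $R_t$, and $\mu(BB) = 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} K. K. Brustad, \emph{Total derivatives of eigenvalues and eigenprojections of symmetric matrices}, arXiv:1905.06045.

\bibitem{BHW} N. Burq, A. Hassell and J. Wunsch, \emph{Spreading of quasimodes in the Bunimovich stadium}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1029--1037.

\bibitem{Ch} J. Chazarain, \emph{Construction de la param\'etrix du probl\`eme mixte hyperbolique pour l'\'equation des ondes}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 1213--1215.

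\bibitem{Fan} K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{GL} P. G\'erard and E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. \textbf{71} (1993), 559--607.

\bibitem{Ha} A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. (2) \textbf{171} (2010), 605--618; arXiv:0807.0666.

\bibitem{LL} H. Li and X. Liu, \emph{Physical-space scarring in generic Bunimovich stadia}, arXiv:2606.02426.

\bibitem{LZ} Z. Li and M. Zworski, \emph{Bouncing-ball modes in ergodic billiards}, arXiv:2609.36501.

\bibitem{MW} D. Mangoubi and A. Weller Weiser, \emph{A note on the semiclassical measure at singular points of the boundary of the Bunimovich stadium}, Ann. Inst. Fourier \textbf{74} (2024), 367--375.

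\bibitem{OH} P. W. O'Connor and E. J. Heller, \emph{Quantum localization for a strongly classically chaotic system}, Phys. Rev. Lett. \textbf{61} (1988), 2288--2291.

\bibitem{We} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\bibitem{Ze} S. Zelditch, \emph{Note on quantum unique ergodicity}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1869--1872.

\bibitem{ZZ} S. Zelditch and M. Zworski, \emph{Ergodicity of eigenfunctions for ergodic billiards}, Comm. Math. Phys. \textbf{175} (1996), 673--682.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
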